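\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}
\title[Close pairs of zeros]{Close pairs of zeros and the average value \\ of Montgomery's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis, we give a short proof of the upper and lower bounds of Carneiro, Milinovich, and Ramos for long averages of Montgomery's function $F(\alpha,T)$. The proof rests on two observations: (i) Montgomery's bound for the multiplicities of the zeros also bounds the number of very close pairs of zeros, and (ii) since $F(\alpha,T)\ge 0$, all the other pairs together contribute a bounded amount to the integral of $F(\alpha,T)$ over any interval. No approximation of the interval of integration is constructed, and no earlier estimate for the integral of $F(\alpha,T)$ outside $[-1,1]$ is used.
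\end{abstract}

\maketitle

\section{Introduction}

\subsection{Montgomery's pair correlation conjecture}
Assume the Riemann hypothesis (RH), and write the non-trivial zeros of $\zeta(s)$ as $\frac12+i\gamma$, listed with multiplicity. Let $N(T)\sim T\log T/(2\pi)$ count those with $0<\gamma\le T$. To study the differences of the ordinates, Montgomery \cite{M} introduced the function
\[
F(\alpha,T):=\frac{1}{N(T)}\sum_{0<\gamma,\gamma'\le T}T^{i\alpha(\gamma-\gamma')}\,w(\gamma-\gamma'),\qquad w(u):=\frac{4}{4+u^2},
\]
where $\alpha\in\R$ and $T\ge 15$. Since $w(u)=\int_\R e^{-2|t|+iut}\dd t$, we have
\begin{equation}\label{positive}
F(\alpha,T)=\frac1{N(T)}\int_\R e^{-2|t|}\,\bigg|\sum_{0<\gamma\le T}T^{i\alpha\gamma}e^{i\gamma t}\bigg|^2\dd t\ \ge\ 0.
\end{equation}
If $g$ is continuous and $g,\widehat g\in L^1(\R)$, then Fourier inversion, applied term by term, gives
\begin{equation}\label{inversion}
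\frac1{N(T)}\sum_{0<\gamma,\gamma'\le T}g\!\left((\gamma-\gamma')\frac{\log T}{2\pi}\right)w(\gamma-\gamma')=\int_\R\widehat g(\alpha)\,F(\alpha,T)\dd\alpha.
\end{equation}
The proof of Theorem \ref{main} below quotes only one result, due to Montgomery \cite{M} and to Goldston and Montgomery \cite[Lemma 8]{GM}: under RH,
\begin{equation}\label{montgomery}
F(\alpha,T)=\big(1+o(1)\big)\,T^{-2|\alpha|}\log T+|\alpha|+o(1),\quad\text{as }T\to\infty,
\end{equation}
uniformly for $|\alpha|\le1$. Montgomery derived his pair correlation conjecture from the prediction that $F(\alpha,T)\sim1$ when $|\alpha|>1$.

\subsection{The average value of $F(\alpha,T)$}
Goldston \cite{G} showed that, under RH, the pair correlation conjecture holds if and only if the average of $F(\alpha,T)$ over each fixed interval $[b,b+\ell]\subset[1,\infty)$ tends to $1$. For long intervals, the first bounds for this average came from the works of Goldston \cite{G2} and of Goldston and Gonek \cite{GG}. They were improved by Carneiro, Chandee, Chirre, and Milinovich \cite{CCChiM}, and again by Carneiro, Milinovich, and Ramos \cite[Theorem 1]{CMR}.

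We give a simpler proof of this last result. It involves the constant
\[
c_0:=\min_{x\in\R}\frac{\sin x}{x}=-0.217233\ldots
\]
and the constant ${\bf C_1}$, defined in \eqref{C1} as an infimum over test functions $g\ge0$ with $\widehat g\le0$ outside $(-1,1)$.

\begin{theorem}\label{main}
Assume RH and let $\varepsilon>0$. There are constants $T_0$ and $L$, depending only on $\varepsilon$, such that for all $T\ge T_0$ and $b\ge1$ we have
\begin{alignat}{2}
\frac1\ell\int_b^{b+\ell}F(\alpha,T)\dd\alpha&<{\bf C_1}+\varepsilon&&\text{if }\ell\ge L,\label{upper}\\
\frac1\ell\int_b^{b+\ell}F(\alpha,T)\dd\alpha&>1+c_0\,({\bf C_1}-1)-\varepsilon\qquad&&\text{if }\ell\ge Lb.\label{lower}
\end{alignat}
\end{theorem}

This contains \cite[Theorem 1]{CMR}, with $\ell_0(\varepsilon)=L$ and $\ell_0(b,\varepsilon)=Lb$. It also records that $T_0$ does not depend on $b$ or $\ell$. The bound ${\bf C_1}<1.3208$, recalled in Section \ref{Sec_Num}, then gives the numerical form found in \cite{CMR}.

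\begin{corollary}\label{cor}
Assume RH. There is an absolute constant $L$ such that, for all large $T$ and all $b\ge1$,
\[
0.9303<\frac1\ell\int_b^{b+\ell}F(\alpha,T)\dd\alpha<1.3208,
\]
where the upper bound requires $\ell\ge L$ and the lower bound requires $\ell\ge Lb$.
\end{corollary}

The proof in \cite{CMR} first shows that the test function $g$ may be taken bandlimited. It then convolves $\widehat g$ with characteristic functions of intervals to build an approximate majorant and an approximate minorant, and inserts each of them in \eqref{inversion}. The errors near the endpoints are controlled by an earlier theorem, namely a uniform bound for the integral of $F(\alpha,T)$ over intervals of fixed length. Das, Ismoilov, and Ramos \cite{DIR} extended the result to general sequences by the same mechanism. We are not aware of another proof.

Our argument needs neither the bandlimited reduction, nor the two constructions, nor the earlier theorem. We use $g$ once, to count the pairs of zeros lying within $\delta$ times the average spacing, for a small $\delta>0$. These pairs contribute at most about ${\bf C_1}$ to $F(\alpha,T)$, at every point $\alpha$. Since $F(\alpha,T)\ge0$, the remaining pairs form a trigonometric sum that is bounded from below and has no frequencies in $[-\delta,\delta]$. Such a sum has a bounded primitive, as we show in a few lines in Lemma \ref{bohr}. Long averages therefore see only the close pairs, and both bounds follow.

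The ingredients have known sources. Lemma \ref{close} is Montgomery's argument for multiple zeros \cite{M}, with the test functions of Cohn and Elkies \cite{CE}, as used by Chirre, Gon\c{c}alves, and de Laat \cite{CGL}. Lemma \ref{bohr} is a one-sided form of a classical inequality of Bohr; see the remark after its proof. The idea of isolating the diagonal and bounding the other terms from below by means of $c_0$ is taken from \cite{CCChiM, CMR}, and goes back to an argument of Goldston \cite[p.~172]{G2}. The contribution of this note is the reduction of the theorem to close pairs in \S\ref{Sec_key}.

\subsection{Notation}
We write $\widehat g(\alpha):=\int_\R e^{-2\pi i\alpha x}g(x)\dd x$. The quotient $(\sin x)/x$ is read as $1$ at $x=0$.

\section{Fourier analysis framework}\label{Sec_proof}

Following \cite{CMR}, we say that $g\in\mathcal A_1$ if $g\in L^1(\R)$ is continuous, even, and non-negative, and $\widehat g(\alpha)\le0$ whenever $|\alpha|\ge1$. The constant in Theorem \ref{main} is
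\begin{equation}\label{C1}
{\bf C_1}:=\inf_{\substack{g\in\mathcal A_1\\ g(0)>0}}\frac{\rho_1(g)}{g(0)},\qquad\text{where}\qquad\rho_1(g):=\widehat g(0)+\int_{-1}^1\widehat g(\alpha)\,|\alpha|\dd\alpha.
\end{equation}
Formula \eqref{inversion} applies to every $g\in\mathcal A_1$. Indeed, $\int_\R\widehat g(\alpha)\,e^{-\eta\alpha^2}\dd\alpha\to g(0)$ as $\eta\to0^+$, and $\widehat g$ is bounded and of one sign for $|\alpha|\ge1$, so $\widehat g\in L^1(\R)$ by monotone convergence.

Since $F(\alpha,T)$ is real, we may write
\begin{equation}\label{cosine}
F(\alpha,T)=1+\sum_j a_j\cos(2\pi x_j\alpha),\qquad x_j:=(\gamma-\gamma')\frac{\log T}{2\pi},\qquad a_j:=\frac{w(\gamma-\gamma')}{N(T)}>0.
\end{equation}
The term $1$ comes from pairing each of the $N(T)$ entries in the list of zeros with itself, and $j$ runs over all the other ordered pairs. Thus a multiple zero produces terms with $x_j=0$.

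\subsection{Two lemmas}
The first lemma is the only place where RH and the class $\mathcal A_1$ are used.

\begin{lemma}\label{close}
Assume RH and let $K>{\bf C_1}$. There are $\delta>0$ and $T_0$, depending only on $K$, such that
\begin{equation}\label{closebound}
1+\sum_{|x_j|\le\delta}a_j\le K\qquad\text{for all }T\ge T_0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{C1} and scaling, there is $g\in\mathcal A_1$ with $g(0)>1$ and $\rho_1(g)<K$. By continuity, $g\ge1$ on some interval $[-\delta,\delta]$. Using in turn $g\ge0$, \eqref{inversion}, \eqref{positive}, and \eqref{montgomery}, we get
\[
1+\sum_{|x_j|\le\delta}a_j\le g(0)+\sum_ja_j\,g(x_j)=\int_\R\widehat g(\alpha)\,F(\alpha,T)\dd\alpha\le\int_{-1}^1\widehat g(\alpha)\,F(\alpha,T)\dd\alpha=\rho_1(g)+o(1).
\]
The last step holds because $\widehat g$ is continuous and $T^{-2|\alpha|}\log T$ is an approximation of the identity.
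\end{proof}

\begin{lemma}\label{bohr}
There is an absolute constant $A$ with the following property. Let $\delta,K>0$, and let $P(\alpha)$ be a finite real linear combination of functions $\sin(2\pi x\alpha)$ with $|x|>\delta$. If $P'\ge-K$ on $\R$, then $|P|\le AK/\delta$ on $\R$.
\end{lemma}

\begin{proof}
Let
\[
\varphi(t):=c\left(\frac{\sin(t-1)}{t-1}\right)^{4},\qquad A:=\int_\R t^2\varphi(t)\dd t<\infty,
\]
with $c>0$ chosen so that $\int_\R\varphi(t)\dd t=1$. By symmetry about $t=1$, we also have $\int_\R t\,\varphi(t)\dd t=1$. Since $(\sin t)/t=\frac12\int_{-1}^1e^{iut}\dd u$, the function $\widehat\varphi$ is supported in $[-2/\pi,2/\pi]\subset[-1,1]$. The same is then true of the Fourier transform of $t\,\varphi(t)$, which is a multiple of the derivative of $\widehat\varphi$. Hence $\int_\R P(\alpha+t/\delta)\,t\,\varphi(t)\dd t=0$ for every $\alpha$.

By the mean value theorem, $\big(P(\alpha)-P(\alpha+t/\delta)\big)\,t\le Kt^2/\delta$ for $t$ of either sign. Therefore
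\[
P(\alpha)=\int_\R\big(P(\alpha)-P(\alpha+t/\delta)\big)\,t\,\varphi(t)\dd t\le\frac K\delta\int_\R t^2\varphi(t)\dd t=\frac{AK}{\delta}.
\]
Since $P$ is odd, the bound for $|P|$ follows.
\end{proof}

\noindent{\sc Remark.} Under the two-sided hypothesis $|P'|\le K$, this is Bohr's inequality \cite{Bohr}. Asymmetric hypotheses were treated by H\"ormander \cite{H}, and sharp constants in such inequalities come from the extremal functions of Beurling and Selberg; see \cite{V}. Testing against a bandlimited kernel that has integral $1$ and the sign of $t$ is a device from Tauberian theory; see Debruyne \cite[\S3]{D}. The value of $A$ plays no role here.

\subsection{The reduction to close pairs}\label{Sec_key}
Given $\varepsilon>0$, set $K:={\bf C_1}+\varepsilon/2$ and take $\delta$ and $T_0$ from Lemma \ref{close}. Choose $L=L(\varepsilon)>0$ so large that
\begin{equation}\label{L}
\frac{2K}{L}\left(1+\frac A\delta\right)<\frac\varepsilon2.
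\end{equation}
For $T\ge T_0$, split \eqref{cosine} as $F(\alpha,T)=F_0(\alpha)+P'(\alpha)$, where
\[
F_0(\alpha):=1+\sum_{|x_j|\le\delta}a_j\cos(2\pi x_j\alpha),\qquad P(\alpha):=\sum_{|x_j|>\delta}a_j\,\frac{\sin(2\pi x_j\alpha)}{2\pi x_j}.
\]
By \eqref{closebound} we have $|F_0|\le K$ on $\R$, and then \eqref{positive} gives $P'\ge-F_0\ge-K$. Lemma \ref{bohr} now shows that, for every interval $[b,b+\ell]$,
\begin{equation}\label{key}
\left|\int_b^{b+\ell}F(\alpha,T)\dd\alpha-\int_b^{b+\ell}F_0(\alpha)\dd\alpha\right|=\big|P(b+\ell)-P(b)\big|\le\frac{2AK}{\delta}.
\end{equation}

\subsection{Proof of the upper bound in Theorem \ref{main}}
Let $\ell\ge L$. Since $F_0\le K$, it follows from \eqref{key} and \eqref{L} that
\[
\frac1\ell\int_b^{b+\ell}F(\alpha,T)\dd\alpha\le K+\frac{2AK}{\delta\ell}<{\bf C_1}+\varepsilon.
\]
This is \eqref{upper}. \qed

\subsection{Proof of the lower bound in Theorem \ref{main}}
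Let $b\ge1$ and $\ell\ge Lb$. Integrating term by term, and using \eqref{closebound} and $c_0<0$, we find
\[
\frac1\ell\int_0^\ell F_0(\alpha)\dd\alpha=1+\sum_{|x_j|\le\delta}a_j\,\frac{\sin(2\pi x_j\ell)}{2\pi x_j\ell}\ge1+c_0\,(K-1).
\]
Since $|F_0|\le K$, replacing $[0,\ell]$ by $[b,b+\ell]$ changes the integral of $F_0$ by at most $2Kb$. Hence \eqref{key}, \eqref{L}, and $|c_0|<1$ give
\[
\frac1\ell\int_b^{b+\ell}F(\alpha,T)\dd\alpha\ge1+c_0\,(K-1)-\frac{2K}{\ell}\left(b+\frac A\delta\right)>1+c_0\,({\bf C_1}-1)-\varepsilon.
\]
This is \eqref{lower}, and the proof of Theorem \ref{main} is complete. \qed

\section{An analogue under GRH}

Any improvement of the constant in Lemma \ref{close} passes directly to Theorem \ref{main}. For example, assume the generalized Riemann hypothesis (GRH) for Dirichlet $L$-functions. The theorem of Goldston, Gonek, \"Ozl\"uk, and Snyder \cite{GGOS} gives $\liminf_{T\to\infty}F(\alpha,T)\ge\frac32-|\alpha|$ for $1\le|\alpha|<\frac32$. For $g\in\mathcal A_1$ we have $-\widehat g\,F\ge0$ in this range, so Fatou's lemma yields
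\[
\limsup_{T\to\infty}\int_\R\widehat g(\alpha)\,F(\alpha,T)\dd\alpha\le\rho_1^*(g):=\rho_1(g)+\int_{1\le|\alpha|\le\frac32}\widehat g(\alpha)\left(\tfrac32-|\alpha|\right)\dd\alpha.
\]
Define ${\bf C_1^*}$ as in \eqref{C1}, with $\rho_1^*$ in place of $\rho_1$. Then Lemma \ref{close}, and with it Theorem \ref{main}, holds under GRH with ${\bf C_1^*}$ in place of ${\bf C_1}$. This recovers \cite[Theorem 3]{CMR}.

\section{Numerical approximations}\label{Sec_Num}

As in \cite[\S4]{CMR}, the numbers in Corollary \ref{cor} rest on a computation of Chirre, Gon\c{c}alves, and de Laat \cite{CGL}. They found $r>0$ and an even continuous $f\in L^1(\R)$, with $f(0)=\widehat f(0)=1$, $\widehat f\ge0$, and $f(x)\le0$ for $|x|\ge r$, such that
\[
r+\frac2r\int_0^rf(x)\,x\dd x<1.3208.
\]
The function $g(x):=\widehat f(x/r)$ has $g(0)=1$ and $\widehat g(\alpha)=rf(r\alpha)$. It belongs to $\mathcal A_1$, and $\rho_1(g)$ equals the left-hand side above. Thus ${\bf C_1}<1.3208$ and $1+c_0\,({\bf C_1}-1)>0.9303$, and Corollary \ref{cor} follows from Theorem \ref{main} with $\varepsilon$ small.

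\end{document}
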